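# The critical value of the long-range stacked contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanchier and Zhang proved that the infection in the stacked contact process persists at large range $L$ whenever it persists in the mean-field model. We prove that the critical infection rate converges to the mean-field threshold, and we find the next term. It has order $L^{-2/3}$ in dimension one, and we compute its constant in every dimension $d\ge2$. For $d\ge3$ the constant takes both signs, so the infection can persist where the mean-field model predicts extinction.

## 1. Results

Let $|\cdot|$ be the sup norm on $\mathbb Z^d$, let $N=(2L+1)^d-1$, and let $D(x)=N^{-1}\mathbf 1\{0<|x|\le L\}$. In the stacked contact process $\xi_t$ of Court, Blythe and Allen [2], each site is empty (0), holds a healthy host (1), or holds an infected host (2). With $f_j(x)=\sum_yD(y-x)\mathbf 1\{\xi(y)=j\}$, the rates are
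$$0\to1:\ \lambda f_1,\qquad 0\to2:\ \lambda f_2,\qquad 1\to2:\ \beta f_2,\qquad 2\to1:\ \delta,\qquad 1,2\to0:\ 1 .$$
Our $\lambda,\beta$ are the $\lambda_1,\lambda_2$ of [8].

Start with all sites infected and put $v(t)=\mathbb P(\xi_t(0)=2)$. The infection *persists* if $\liminf_{t\to\infty} v(t)>0$. Adding infection arrows shows that $v(t)$ increases with $\beta$. Let $\beta_c(L)$ be the infimum of the $\beta$ for which the infection persists. Throughout, $\lambda>1$ and $\delta>0$ are fixed, and
$$\rho=1-1/\lambda,\qquad \beta_0=\delta/\rho .$$
The mean-field infection persists exactly when $\beta>\beta_0$.

**Previous results.** Lanchier and Zhang [8, Theorem 4] proved that $\limsup_L\beta_c(L)\le\beta_0$, with no rate. Their lower bounds are $\beta_c>0$, and $\beta_c\ge(1+\delta)\lambda_c$ when $\lambda\le(1+\delta)\lambda_c$. Here $\lambda_c$ is the critical value of the ordinary contact process. The upper and lower bounds match in the limit only when $\lambda=1+\delta$. Later work treats hosts of variable fitness [5] and complete convergence for a related model [9]. I know of no improvement of these bounds.

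When $\beta=\lambda$, the infected sites form an ordinary contact process. For that process, Bramson, Durrett and Swindle [1] found the order of $\lambda_c-1$. Durrett and Perkins [4] found the constants for $d\ge2$, and van der Hofstad and Sakai [7] refined the error for $d>4$. When $\beta\ne\lambda$, the infection depends on the fluctuating host population, and these results do not give its threshold.

**New result.** Let $\hat U(q)=\prod_{j}(\sin q_j)/q_j$. For $d\ge3$ set
$$C_d(\lambda,\delta)=\int_{\mathbb R^d}\left[\frac{\hat U^2}{1-\hat U}+\frac{(\lambda-1-\delta)\,\hat U^2}{(\lambda-\hat U)\big(\lambda+1+\delta-(2+\delta)\hat U\big)}\right]\frac{dq}{(2\pi)^d}.$$

**Theorem.** *For all $\lambda>1$ and $\delta>0$, we have $\beta_c(L)\to\beta_0$ as $L\to\infty$. More precisely:*

1. *If $d=1$, there are $0<c<C<\infty$ such that $cL^{-2/3}\le\beta_c(L)-\beta_0\le CL^{-2/3}$ for large $L$.*
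2. *If $d=2$, then $\displaystyle\beta_c(L)-\beta_0\sim\frac{3\delta}{\pi\rho^2}\,\frac{\log L}{L^2}$.*
3. *If $d\ge3$, then $\displaystyle\beta_c(L)-\beta_0=\frac{\delta}{\rho^2}\,\frac{C_d(\lambda,\delta)+o(1)}{L^d}$.*

**Corollary.** *Fix $\beta$ and let $L$ be large.*

- *If $\beta<\beta_0$, then $v(t)$ decays exponentially.*
- *The same holds at $\beta=\beta_0$ if $d\le2$ or $\delta\le\lambda-1$.*
- *If $d\ge3$, $\lambda$ is close enough to $1$, and $\delta$ is large enough given $\lambda$, then the infection persists at $\beta=\beta_0$.*

We do not identify the constant for $d=1$. Nor do we address the fixed-range conjecture of [8].

**Method.** We use perturbed test functions, as in homogenization theory [10]. One correction removes the host fluctuations from the drift of the infected density and leaves a growth rate $\bar k$ (Section 4). A second replaces the loss from collisions between infected sites by a rate $\beta\gamma$ (Section 6); this is the effect identified in [4]. The sign of $\beta\rho-\delta+\bar k-\beta\gamma$ then decides between extinction and persistence. The contour, restart and block arguments adapt classical ones [1, 3].

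## 2. Preliminaries

We work along a sequence $L\to\infty$, and $\beta$ may depend on $L$. Put $\ell=\log N$, $\epsilon=N^{-2/5}$ and
$$a=1+\beta\rho,\qquad b=\beta\rho-\delta,\qquad\kappa=\beta-\lambda .$$
Let $\psi=N^{-2/3}$, $\ell/N$, $1/N$ for $d=1$, $d=2$, $d\ge3$ respectively. We choose a scale $\mu=\mu_L$ and a time $T$, and always assume
$$\psi\le\mu\le\psi\ell,\qquad b=O(\mu),\qquad T=A/\mu\ \text{ with } A\ge1\text{ constant}.\tag{1}$$
In particular $1/N\le\mu\le N^{-2/3}\ell$. Constants $c,C$ do not depend on $L$, which is always large. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-m})$ for every $m$. "Polynomial" means at most $N^C$.

**Kernels.** We identify kernels with convolution operators, and write $\langle f,h\rangle=\sum_xf(x)h(x)$ and $\nabla_zf=f(\cdot+z)-f$. Let
$$P_t=e^{at(D-1)},\qquad G=(\mu+1-D)^{-1}.$$
We have $|\hat D(q)|\le1-c\min(1,L^2|q|^2)$ on $[-\pi,\pi]^d$ and $D^2(0)=1/N$. Fourier inversion therefore gives the standard estimates
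$$\|D^n\|_\infty\le CN^{-1}n^{-d/2},\qquad D^n(0)\sim(2\pi nL^2/3)^{-d/2}\quad(n,L\to\infty).\tag{2}$$
Also, for $|z|\le L$,
$$\|\nabla_zP_t\|_1\le C(1+t)^{-1/2},\qquad\|(D-1)P_t\|_1\le C(1+t)^{-1}.\tag{3}$$
Indeed, $\min(D,D(\cdot+z))$ has mass at least $c$. So the walk contains a conditionally independent summand $z\cdot\mathrm{Bin}(n,\frac12)$, where $n$ is Poisson with mean at least $ct$. This gives the first bound. The second follows from $1-D=\frac12\sum_zD(z)\nabla_z\nabla_{-z}$.

Let $K_\vartheta=\vartheta\sum_{n\ge1}(1-\vartheta)^{n-1}D^n$. Since $D^3\ge c/N$ on $\{|x|\le2L\}$,
$$D\le K_\vartheta/\vartheta,\qquad DK_\vartheta\le K_\vartheta/(1-\vartheta),\qquad K_\vartheta(x+z)\le CK_\vartheta(x)\quad(|z|\le L).\tag{4}$$
Fix $\theta\in(0,\frac12)$ with $(2+\delta)\,2\theta/(1-2\theta)\le(\lambda-1)/2$. Put
$$K=K_\theta,\qquad J=K_{2\theta},\qquad K'=\theta\sum_{n\ge0}(1-\theta)^nD^n .$$
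Comparing coefficients gives $K'D=K$ and $K'J\le CK$. By (1) and (2),
$$\int_0^T\|P_tK\|_\infty\,dt+\|GK\|_\infty\le C\mu.\tag{5}$$

**The process.** We use the graphical representation of [8]. It has death marks, birth arrows, recovery marks and infection arrows, and we extend it to negative times. The hosts $\eta=\mathbf 1\{\xi\ne0\}$ form a contact process driven by the first two kinds of marks.

Given the hosts, the infection is additive. It travels along *infection paths*, which stay on occupied sites, use successful birth arrows and infection arrows, and avoid recovery marks.

Put $i=\mathbf 1\{\xi=2\}$ and $g=\eta-\rho$. The generator $\mathcal L$ satisfies
$$\mathcal Li=a(D-1)i+bi+\kappa\, g\,Di-\beta\, i\,Di,\qquad\mathcal Lg=(D-\lambda)g-\lambda\, g\,Dg,\tag{6}$$
where products such as $g\,Di$ are pointwise.

We use two elementary facts repeatedly.

*Speed bound.* The probability that a chain of $n$ arrows starts (or ends) at a given point within time $t$ is at most $(e(\lambda+\beta)t/n)^n$.

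*Freezing.* Suppose a property of the configuration in a polynomial box holds w.o.p. at each fixed time. Then it holds w.o.p. throughout any polynomial time interval. Indeed, after its first failure, with probability at least $1/2$ no mark touches the box for a time $N^{-C}$. Now apply Fubini's theorem to the total time of failure.

The following Peierls lemma allows dependence of unbounded range. Let $\mathbb L=\{(z,n)\in\mathbb Z\times\mathbb Z_+:z+n\text{ even}\}$, with edges $(z,n)\to(z\pm1,n+1)$.

**Lemma 1.** *There is $p_0>0$ with the following property. Let $E_{e,j}$, for $e\in\mathbb L$ and $j\ge1$, be events such that*
$$\mathbb P\Big(\bigcap_mE_{e_m,j_m}\Big)\le p_0^{\sum_m j_m}$$
*whenever the squares $e_m+[-4j_m,4j_m]^2$ are disjoint. Call $e$ open if no $E_{e,j}$ occurs. Let $\mathcal C$ be the set of endpoints of oriented paths from the origin whose sites, except possibly the last, are open. Then, for $n\ge0$,*
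$$\mathbb P(\mathcal C\text{ is finite and meets level }n)\le2^{-n-1}.$$

*Proof.* Suppose $\mathcal C$ is finite and meets level $n$. Place a diamond $\{|x|+|y|\le1\}$ at each site of $\mathcal C$, and traverse the outer boundary of their union clockwise from $(0,-1)$. Every rightward step is an upper side of the diamond of a closed site.

Choose an occurring event for each such site. By Vitali's covering lemma, there is a disjoint subfamily of the corresponding squares such that every rightward step lies in the threefold dilate of one of them.

Cut the contour at a highest point, and follow each half in turn. Whenever the next step is rightward, choose a dilated square containing that step and jump to the last point of this half in that square. Each square is used at most twice.

Let $s=\sum j_m$, summed over the squares used. The jumps have total length at most $Cs$. All remaining steps go left and the tour is closed, so there are at most $Cs$ of them. Hence $s\ge c(n+1)$, and the centres of the squares used can be visited from the origin by a tour of length at most $Cs$. There are at most $C^s$ such families. So the probability is at most $\sum_{s\ge c(n+1)}(Cp_0)^s$. ∎

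## 3. The hosts

The *backward cluster* of $(x,t)$ is the set of points joined to $(x,t)$ by a path that uses birth arrows and avoids death marks. Thus $\eta_t(x)=1$ exactly when this cluster reaches time $0$. Let $\operatorname{rad}(x,t)$ be the supremum of $\max(t-s,|y-x|/L)$ over the points $(y,s)$ of the cluster.

**Lemma 2.** *Uniformly in large $L$, we have $\mathbb P(s\le\operatorname{rad}(x,t)<\infty)\le Ce^{-cs}$.*

*Proof.* By self-duality and the speed bound, it suffices to prove this bound for the extinction time of the contact process started from one particle.

Let $R=\lceil L\sqrt{t_*}\rceil$. Consider branching random walk with birth rate $\lambda$, kernel $D$ and death rate $1$, killed outside $[-4R,4R]^d$. Start it from one particle in $[-R,R]^d$. By the many-to-one formula and the invariance principle, the mean number of particles at time $t_*$ in each box $\pm2Re_1+[-R,R]^d$ is at least $ce^{(\lambda-1)t_*}$. Fix $t_*$ so that this exceeds $2$.

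Second moments are bounded uniformly in $L$. So for a large fixed $M$, any $M$ particles in the central box produce $M$ particles in each of the two boxes with probability at least $1-p_0/2$. The killed contact process agrees with the branching walk up to time $t_*$ with probability $1-O(1/N)$.

Declare $(z,n)$ closed if $2zRe_1+[-R,R]^d$ contains $M$ particles at time $nt_*$ and the first $M$ of them fail in this task. Given the past, failures in disjoint boxes are independent. So Lemma 1 applies, with $j=1$ only.

An *attempt* picks a living particle, asks it to produce $M$ particles within distance $L$ in unit time, and then runs this construction centred there. Given the past, an attempt continues forever with probability at least $c$. The duration of a failed attempt has a uniform exponential tail. After each failure, restart if a particle is alive. A finite extinction time is then bounded by a geometric sum of such durations. ∎

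**Lemma 3.** *Let $t\ge N$ and $1\le m\le3$. Let $B$ be a ball of radius $L\ell^3$, and let $\phi:B^m\to\mathbb R$ be deterministic. Then w.o.p., uniformly in these data,*
$$\Big|\sum_{y}\phi(y_1,\dots,y_m)\,g_t(y_1)\cdots g_t(y_m)\Big|\le N^{m/2+1/50}\|\phi\|_\infty.\tag{7}$$

*Proof.* By Lemma 2 we may take $t=N$. By the speed bound we may work on a torus of side $N^4$.

Let $\alpha=\ell N^{-1/2}$, and let $\rho^\pm_s$ solve $\dot y=\lambda(1-y)(y\pm\alpha)-y$ with $y(0)=1$. Then $\rho_N^\pm=\rho+O(\alpha)$. Let $\zeta^\pm$ be systems of independent spins, started from all ones, with death rate $1$ and birth rate $\lambda(\rho_s^\pm\pm\alpha)$. At time $s$ they have product laws with densities $\rho_s^\pm$.

By Hoeffding's inequality and freezing, w.o.p. $\|D\zeta_s^\pm-\rho_s^\pm\|_\infty\le\alpha$ for all $s\le N$. While this holds, the basic coupling preserves $\zeta^-\le\eta\le\zeta^+$. Hence $g_N=g'+g''$, where $g'=\zeta_N^--\rho_N^-$ is i.i.d. and centred, and w.o.p. $\sum_B|g''|\le C\alpha|B|$.

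A $j$-linear form in $g'$ with coefficients bounded by $1$ has $2n$-th moment at most $C_n|B|^{jn}$, because every index in a nonzero term must be repeated. So w.o.p. it is at most $N^{1/100}|B|^{j/2}$.

Now expand the left side of (7). Apply this bound to the factors $g'$ for each choice of the other indices, and use the $\ell^1$ bound for the factors $g''$. The total is at most $\ell^CN^{m/2+1/100}\|\phi\|_\infty$. ∎

## 4. Removing the host fluctuations

Let $\Lambda$ be a box of polynomial size, and let $\Lambda^+$ be its $L\ell^4$-neighbourhood. For $i$ supported in $\Lambda$, put
$$S=\sum_xi(x),\qquad Q=\langle i,Di\rangle,\qquad Y=Ki .$$

For a kernel $\phi(x;y_1,\dots,y_m)$ of degree $m\ge0$, define
$$I(\phi)=\sum_{x,y}\phi(x;y)\,i(x)g(y_1)\cdots g(y_m),\qquad\|\phi\|_*=N^m\sup_{x,y}\frac{|\phi(x;y)|}{J(x)}.$$
Write $D_x$ for $D$ acting in the variable $x$, and put
$$\mathcal M_m=a(1-D_x)+\sum_{j=1}^m(\lambda-D_{y_j}),$$
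$$\mathcal U\phi(x;y,z)=\kappa D(x-z)\phi(z;y)-\lambda\phi(x;y)\sum_{j=1}^mD(y_j-z).$$
By (6) and the product rule,
$$\mathcal LI(\phi)=-I(\mathcal M_m\phi)+bI(\phi)+I(\mathcal U\phi)-\beta\sum_{x,y}\phi(x;y)\,(i\,Di)(x)\prod_jg(y_j)+\Gamma(\phi).\tag{8}$$
Here $\Gamma(\phi)$ collects the simultaneous jumps of factors at the same site.

By (4), $\mathcal U$ is bounded for $\|\cdot\|_*$. By (4) and the choice of $\theta$, for $m=1,2$ the operator
$$\mathcal T_m=\Big(aD_x+\sum_jD_{y_j}\Big)\Big/(a+m\lambda)$$
has norm at most $1-c$. Put $\mathcal R_m=(a+m\lambda)^{-1}\sum_{0\le n<\ell^2}\mathcal T_m^n$. Then $\mathcal M_m\mathcal R_m=1+O(e^{-c\ell^2})$. Define
$$\phi_0=D,\qquad\phi_1=\mathcal R_1\mathcal U\phi_0,\qquad\phi_2=\mathcal R_2\mathcal U\phi_1 .$$
These kernels and $\mathcal U\phi_2$ have bounded $*$-norm and range $O(L\ell^2)$. The four degree-one kernels
$$D(x-y)\phi_1(y;y),\qquad\phi_2(x;y,y),\qquad\phi_2(x;x,y),\qquad\phi_2(x;y,x)\tag{9}$$
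have $*$-norm $O(1/N)$.

Say that the hosts are *good* for $\Lambda$ if, for every $x$ within distance $2L\ell^3$ of $\Lambda$, inequality (7) holds for:

- every function $y\mapsto\phi(x-w;y-w)$, where $w\in\mathbb Z^d$ and $\phi$ is $\phi_1$, $\phi_2$, $\mathcal U\phi_2$ or a kernel in (9);
- the functions $D(\cdot-x)$ and $D(\cdot-x)D(\cdot-x')$, for $x'\in\mathbb Z^d$.

Only polynomially many of these conditions are nontrivial, and they involve only the hosts in $\Lambda^+$.

Let $X(w)$ be the translate by $w$ of $I(\phi_0)+I(\phi_1)+I(\phi_2)$. The *corrected density* is $Z=K'X$. It has the form $Z(w)=\sum_xi(x)H(w,x;\eta)$.

**Lemma 4.** *Suppose the hosts are good.*

*(a) For $x$ within distance $L$ of $\Lambda$, we have $H(w,x;\eta)=(1+O(\epsilon))K(w-x)$. Flipping $\eta(y)$ changes $H(w,x;\eta)$ by at most $\ell^CN^{-1}K(w-x)\mathbf 1\{|x-y|\le L\ell^3\}$.*

*(b) There is a deterministic even kernel $k$, of range at most $L\ell^3$ and with $\|k\|_1\le C/N$, such that pointwise*
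$$\mathcal LZ=a(D-1)Y+bY+kY-\beta(1+O(\epsilon))K(i\,Di)+O(\epsilon\mu)Y.\tag{10}$$

*(c) The sum $\bar k=\sum_xk(x)$ satisfies*
$$\bar k=\kappa\beta\rho\,\frac{D^2}{(\lambda-D)(a+\lambda-(a+1)D)}(0)+O(e^{-c\ell^2}).$$

*Proof.* For each kernel $\phi$ in the first item of the definition of goodness,
$$\Big|\sum_y\phi(x-w;y-w)\prod_j g(y_j)\Big|\le N^{-m/2+1/50}\|\phi\|_*\,J(x-w).\tag{11}$$
Part (a) follows from this, the bounds on the $*$-norms, and $K'J\le CK$.

For (b), sum (8) over $\phi_0,\phi_1,\phi_2$, translated by $w$. For $m=1,2$, the term $-I(\mathcal M_m\phi_m)$ cancels $I(\mathcal U\phi_{m-1})$ up to $O(e^{-c\ell^2})Ji$. By (11), the terms $bI(\phi_1)$, $bI(\phi_2)$ and $I(\mathcal U\phi_2)$ are $O(\epsilon\mu)Ji$. The terms containing $i\,Di$ sum to $-\beta D(i\,Di)+O(\epsilon)J(i\,Di)$.

It remains to treat $\Gamma$. At a given site, $i$ and $g$ jump together, in the same direction, at rate
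$$i+Di-\lambda g\,Di\ \le\ i+\lambda Di .$$
The variable $g$ jumps at rate
$$2\rho+(2-\lambda)g+(1-\lambda g)Dg .$$
The main part of $\Gamma(\phi_1)+\Gamma(\phi_2)$ is therefore $\sum_xi(x)k_{\phi_0}(x)$, where
$$k_{\phi_0}(x)=\phi_1(x;x)+\sum_yD(x-y)\phi_1(y;y)+2\rho\sum_y\phi_2(x;y,y).$$
The remaining terms are of three kinds.

- Sums of $g$ against a kernel in (9), multiplied by at most $C(i+Di)(x)$. Here (11) applies.
- The term $\sum\phi_2(x;y,y)\,i(x)(1-\lambda g(y))Dg(y)$. Here $|Dg|\le N^{-1/2+1/50}$.
- Triple jumps, with $x=y_1=y_2$. Here the coefficient is $O(N^{-2})J(x)$.

Each is at most $\ell^CN^{-3/2+1/50}Ji=O(\epsilon\mu)Ji$.

The map $\phi_0\mapsto k_{\phi_0}$ is linear and commutes with translations and with $x\mapsto-x$. So it is convolution with an even kernel $k$ of range $O(L\ell^2)$. The main part is thus $kDi$, and applying $K'$ gives (10).

To bound $\|k\|_1$, run the construction with $\phi_0=\mathbf 1_{\{0\}}$. The operators $D_x,D_{y_j}$ are contractions for each of the norms
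$$\|\phi\|_1,\qquad\sup_z\sum_x|\phi(x;x+z)|,\qquad\sup_z\sum_{x,y}|\phi(x;y,y+z)| .$$
For $\mathcal U\phi_0$, and hence for $\phi_1$, the first norm is $O(1)$ and the second is $O(1/N)$. It follows that the third norm of $\mathcal U\phi_1$, and hence of $\phi_2$, is $O(1/N)$. Thus $\|k\|_1\le C/N$.

For (c), run the construction with $\phi_0\equiv1$, ignoring truncation errors of size $O(e^{-c\ell^2})$. Then $\phi_1(x;y)=h_1(y-x)$, where
$$h_1=\frac{\kappa D}{a+\lambda-(a+1)D},\qquad\sum_xh_1(x)=\frac{\kappa}{\lambda\rho}.$$
The function $h_2(z)=\sum_y\phi_2(0;y,y+z)$ solves $2(\lambda-D)h_2=\kappa h_1-(\kappa/\rho)D$. Since $\kappa\rho=a-\lambda$,
$$\bar k=(2h_1+2\rho h_2)(0)=\frac{(a+\lambda-2D)h_1-\kappa D}{\lambda-D}(0).$$
The numerator equals $(a-1)Dh_1$, and $a-1=\beta\rho$. ∎

**Lemma 5.** *Let $t\ge N$. There are events $E_j$, $j\ge1$, and a number $p_L$ that is $O(N^{-m})$ for every $m$, with the following properties.*

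*(a) $\mathbb P(E_j)\le p_L^j$.*

*(b) $E_j$ depends only on the host marks within time $3j\ell^2$ and distance $3jL\ell^2$ of $\Lambda^+\times[t,t+T]$.*

*(c) If no $E_j$ occurs, the hosts are good throughout $[t,t+T]$, and every point of $\Lambda^+\times[t,t+T]$ has radius less than $\ell^2$ or infinite.*

*Proof.* Let $E_j'$ be the event that some point of the block has radius in $[j\ell^2,(j+1)\ell^2)$. In the absence of marks at $x$, a finite radius at $x$ stays finite and does not decrease. So Lemma 2 and the freezing argument give $\mathbb P(E_j')\le N^Ce^{-cj\ell^2}$.

Outside $\bigcup_jE_j'$, the process $\eta$ agrees on the block with $\eta^\circ=\mathbf 1\{\operatorname{rad}\ge\ell^2\}$. Put $E_j=E_j'$ for $j\ge2$. Let $E_1$ be the union of $E_1'$ and the event that $\eta^\circ$ is not good at some time in $[t,t+T]$. Lemma 3 and freezing bound $\mathbb P(E_1)$. ∎

## 5. A priori estimates

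In the *confined* process, hosts outside $\Lambda$ are born healthy and cannot be infected. Write $\xi^{x,j}$ for $\xi$ with site $x$ set to $j$. The generator of the confined process is
$$\mathcal L^\Lambda F=\mathcal LF-\sum_{x\notin\Lambda}(a+\kappa g(x))Di(x)\big[F(\xi^{x,2})-F(\xi^{x,1})\big].\tag{12}$$
Thus $\mathcal L^\Lambda F\le\mathcal LF$ when $F$ increases with $i$ for fixed hosts. By Lemma 4(a), this applies to $Z$ when the hosts are good.

Call a state *regular* if the hosts are good and $\|Y\|_\infty\le\mu\ell^5$. Start from any state with good hosts and $\|Y_0\|_\infty\le\mu\ell^4$. Let $\tau\le T$ be any stopping time no later than the first irregular time.

All estimates below are uniform in the initial state, and they use only transitions in $\Lambda^+$. By Lemma 4(a), the relation $Z=(1+O(\epsilon))Y$ still holds at time $\tau$.

We first record the jumps from a regular state. Write $\sum^*$ for the sum over transitions, weighted by their rates. By Lemma 4(a), a transition at $y$ satisfies
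$$|\Delta Z-\Delta i(y)K(\cdot-y)|\le K\omega,\qquad\|\omega\|_1\le C\epsilon,\qquad\textstyle\sum^*\omega\le\ell^C(i+Di),\tag{13}$$
where $\omega=C\epsilon|\Delta i(y)|\mathbf 1_{\{y\}}+\ell^CN^{-1}i\,\mathbf 1\{|\cdot-y|\le L\ell^3\}$. The spin $i(y)$ flips at rate at most $C(i+Di)(y)$. Hence, for bounded $f\ge0$,
$$\langle|\Delta Z|,f\rangle\le C\|Kf\|_\infty,\qquad\textstyle\sum^*\langle|\Delta Z|,f\rangle^2\le C\|Kf\|_\infty\langle Y,f\rangle.\tag{14}$$

Put $\bar S=\sum_wZ(w)=(1+O(\epsilon))S$ and $r=b+\bar k=O(\mu)$. Summing (10) gives
$$\mathcal L\bar S=rS-\beta Q+O(\epsilon)(Q+\mu S).\tag{15}$$

**Lemma 6.** *(a) For $m=1,2,3$,*
$$\mathbb ES_\tau^m+\mathbb E\int_0^\tau S^{m-1}(Q+\mu S)\,dt\le CS_0(S_0+T)^{m-1}.$$

*(b) W.o.p., $\|Y_t\|_\infty\le C\|P_tY_0\|_\infty+\frac12\mu\ell^4$ for all $t\le\tau$. In particular, w.o.p. the bound $\|Y\|_\infty\le\mu\ell^5$ still holds at time $\tau$.*

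*Proof.* (a) By (15), and (14) with $f=1$,
$$\mathcal L^\Lambda\bar S^m\le C\mu S^m+C(m-1)S^{m-1}-cS^{m-1}Q .$$
Apply Gronwall's lemma and induction on $m$.

(b) By (10) and (12),
$$\mathcal L^\Lambda Z\le(a(D-1)+r)Z+a(D-1)(Y-Z)+(k-\bar k)Y+C\epsilon\mu Y .$$
Fix $w$ and $t\le T$, and consider $s\mapsto e^{r(t-s)}P_{t-s}Z_s(w)$, stopped at $t\wedge\tau$. By (3), its drift is at most
$$C\mu\ell^5\Big[\frac{\epsilon}{1+t-s}+\frac{\ell^3}{N\sqrt{1+t-s}}+\epsilon\mu\Big],$$
whose integral is $o(\mu)$. By (14) and (5), its martingale part has jumps at most $C\mu$ and predictable variation at most $C\mu^2\ell^5$.

Freedman's inequality (see [6] for continuous time) states that a martingale from $0$ with jumps at most $\alpha$ and predictable variation at most $\sigma^2$ ever exceeds $x$ with probability at most $\exp(-x^2/(2\sigma^2+2\alpha x))$. For $x=\mu\ell^4/4$ this is at most $e^{-c\ell^3}$.

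Take a union bound over $w\in\Lambda^+$ and over $t$ in a grid of mesh $N^{-3}$. Outside $\Lambda^+$ we have $Y\le e^{-c\ell^2}$. For any $s\le\tau$, use the next grid point $t$ and the bound $\|P_{t-s}Z_s-Z_s\|_\infty\le CN^{-3}$. ∎

## 6. Collisions

Let $\nu$ be the sum of two independent geometric variables on $\{1,2,\dots\}$ with parameter $\theta$, so that $K^2=\mathbb ED^\nu$. Put
$$\chi=\sum_{n\ge1}\mathbb P(\nu>n)D^n,\qquad\gamma=\chi(0)+GK^2(0).$$
Then $(1-D)\chi=D-K^2$. For $n\ge1$, the coefficient of $D^n$ in $\chi+GK^2$ is $\mathbb E(1+\mu)^{-(n+1-\nu)_+}$. Hence
$$\gamma=(1+O(\mu))\sum_{n\ge2}(1+\mu)^{-n}D^n(0)=O(\mu).\tag{16}$$

Call a weight $\varphi$ *slow* if
$$0\le\varphi\le C,\qquad|\nabla_z\varphi|\le C\sqrt\mu\ \ (|z|\le L),\qquad|(D-1)\varphi|\le C\mu .$$
Define
$$W^\varphi=\frac1{2a}\big(\langle\varphi i,\chi i\rangle+\langle\varphi Z,GZ\rangle\big),\qquad u=\|GY\|_\infty,\qquad V=\langle Y,GY\rangle .$$
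For good hosts, $W^\varphi$ is nonnegative and increases with $i$. We have
$$V\le\min\big(uS,\|Y\|_2^2/\mu\big),\qquad W^\varphi\le C(\|Y\|_\infty S+V)\le CuS,\qquad\|Y\|_2^2\le C(Q+S/N).\tag{17}$$
For the last bound, partition $\mathbb Z^d$ into cubes of side $L$, containing $n_j$ infected sites each. Then $\|Y\|_2^2\le\|Di\|_2^2\le CN^{-1}\sum n_j^2$, while $Q\ge N^{-1}\sum n_j(n_j-1)$.

**Lemma 7.** *In a regular state, for slow $\varphi$,*
$$\mathcal LW^\varphi=\gamma\langle i,\varphi\rangle-\langle\varphi i,Di\rangle+O\big(\sqrt{\mu V}\,\|Y\|_2+uQ+N^{-1/4}\mu S\big).$$

*Proof.* Call a term *negligible* if it is $O(N^{-1/4}\mu S)$. The functions $Di$, $\chi i$ and $Y$ are bounded by $C\mu\ell^5$. For $F\in\{D,K\}$,
$$\|\varphi Ff-F(\varphi f)\|_1\le C\sqrt\mu\,\|f\|_1 .$$
So in the pairings below, moving $\varphi$ through $D$ or $K$ has negligible cost.

The spin $i$ flips at rate $(a-b)i+(a+\kappa g-\beta i)Di$. Since $|Dg|\le\epsilon$ on $\Lambda$,
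$$\textstyle\sum^*\varphi(y)|\Delta i(y)|=2a\langle i,\varphi\rangle+O(N^{-1/4}S).\tag{18}$$

*First summand.* We have
$$\mathcal L\langle\varphi i,\chi i\rangle=\langle\varphi\mathcal Li,\chi i\rangle+\langle\varphi i,\chi\mathcal Li\rangle+\chi(0)\textstyle\sum^*\varphi(y)|\Delta i(y)| .$$
Insert (6). The terms containing $b$ or $i\,Di$ are negligible.

After moving $\varphi$ through $D$, the terms containing $g$ have the form $\kappa\langle g\,Df_1,Df_2\rangle$. Here $0\le f_1\le Ci$, $f_2\ge0$ and $\|Df_2\|_\infty\le C\mu\ell^5$. Goodness gives
$$\Big|\sum_yD(y-x)D(y-x')g(y)\Big|\le C\epsilon D^3(x-x')\qquad(x\in\Lambda),$$
so these terms are negligible too.

Up to negligible terms, $a(D-1)i$ contributes $-2a\langle\varphi i,(D-K^2)i\rangle$. Thus, up to negligible terms,
$$\mathcal L\langle\varphi i,\chi i\rangle=2a\big[\chi(0)\langle i,\varphi\rangle-\langle\varphi i,Di\rangle+\langle\varphi Y,Y\rangle\big].\tag{19}$$

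*Second summand.* We have
$$\mathcal L\langle\varphi Z,GZ\rangle=\langle\varphi\mathcal LZ,GZ\rangle+\langle\varphi Z,G\mathcal LZ\rangle+\textstyle\sum^*\langle\varphi\Delta Z,G\Delta Z\rangle .$$
By (5),
$$\langle\varphi K(\cdot-y),GK(\cdot-y)\rangle=\varphi(y)GK^2(0)+O(\mu^{3/2}).$$
The remainders in (13) contribute at most $C\mu\sum^*(|\Delta i(y)|\,\|\omega\|_1+\|\omega\|_1^2)$, which is negligible. By (18), the jump sum is therefore $2a\,GK^2(0)\langle i,\varphi\rangle$ up to negligible terms.

Insert (10) in the other two terms. The form $\langle\cdot,G\cdot\rangle$ is positive definite and translation invariant, so $\langle|k|Y,GY\rangle\le\|k\|_1V$. Hence $bY$, $kY$ and $O(\epsilon\mu)Y$ contribute $O(\mu V)$. The term $K(i\,Di)$ contributes $O(uQ)$.

For the term $a(D-1)Y$, use $(D-1)G=\mu G-1$ together with
$$(D-1)(\varphi h)=\varphi(D-1)h+h(D-1)\varphi+\sum_zD(z)\nabla_z\varphi\,\nabla_zh,\qquad h=GZ .$$
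Note that $\sum_zD(z)\|\nabla_zh\|_2^2=2\langle h,(1-D)h\rangle\le CV$. By Cauchy–Schwarz, this term contributes
$$-2a\langle\varphi Y,Z\rangle+O\big(\mu V+\sqrt{\mu V}\,\|Y\|_2\big).$$
The first part cancels the last term of (19), up to a negligible error. Finally, $\mu V\le\sqrt{\mu V}\,\|Y\|_2$ by (17). ∎

By (2), in a regular state or one jump after it,
$$u\le C\sum_{n\ge0}(1+\mu)^{-n}\min\big(\mu\ell^5,\ SN^{-1}(1+n)^{-d/2}\big).$$
We evaluate this in each dimension.

- For $d=1$, it gives $u\le C(\psi/\mu)^{3/2}\mu S$.
- For $d=2$, splitting at $n=1/(\mu\ell^6)$ gives $u\le C/\ell+CSN^{-1}\log\ell$.
- For $d\ge3$, splitting at $n=\sqrt N$ gives $u\le C\sqrt N\mu\ell^5+CSN^{-5/4}$.

Thus $u\le o(1)(1+\mu S)$ under the condition
$$d\ge2\quad\text{or}\quad\mu/\psi\to\infty.\tag{$*$}$$
Under $(*)$, Lemma 7 and (17) give
$$\begin{aligned}W^\varphi&\le o(1)(1+\mu S)S,\\ \mathcal LW^\varphi&=\gamma\langle i,\varphi\rangle-\langle\varphi i,Di\rangle+o(1)(1+\mu S)(Q+\mu S).\end{aligned}\tag{20}$$

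## 7. Extinction

**Proposition 8.** *Let $\mu=\psi$ and $b=O(\mu)$. Suppose that either*

- *$d\ge2$ and $r-\beta\gamma\le-c_0\mu$ for a constant $c_0>0$, or*
- *$d=1$ and $b=o(\mu)$.*

*Then $v(t)$ decays exponentially for all large $L$.*

*Proof.* Take $T=1/\mu$, $\Lambda=[-N^4,N^4]^d$ and $W=W^1$.

*Step 1: one infected site.* Start with good hosts and only the origin infected. Let $\sigma$ be the first time that the state is irregular or the infection comes within distance $L$ of $\Lambda^c$. Put $\tau=\sigma\wedge T$. Before $\sigma$ we have $\mathcal L^\Lambda=\mathcal L$. We claim that, uniformly in the initial hosts,
$$\mathbb E[S_T;\sigma>T]\le1-c.\tag{21}$$

Let $d\ge2$. By (15) and (20), the drift of $e^{c_0\mu t}(\bar S-\beta W)$ is at most $o(1)(1+\mu S)(Q+\mu S)$. By Lemma 6(a), this bound has expected integral $o(1)$, and also $\mathbb EW_\tau=o(1)$. Hence $\mathbb E[e^{c_0\mu\tau}S_\tau]\le1+o(1)$, which gives (21).

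Let $d=1$, and suppose that $\mathbb E[S_T;\sigma>T]\ge1-o(1)$ along some sequence of ranges and initial states. Since $r=o(\mu)$, equation (15) gives, uniformly in $t\le T$,
$$\mathbb ES_{t\wedge\tau}=1-\beta\,\mathbb E\int_0^{t\wedge\tau}Q\,ds+o(1).$$
It follows that
$$\mathbb E\int_0^\tau Q\,dt=o(1),\qquad\mathbb E[S_\sigma;\sigma\le T]=o(1),\qquad\mathbb E[S_t;\sigma>t]=1-o(1).$$
Cauchy–Schwarz and Lemma 6(a) with $m=3$ then give
$$\mu\,\mathbb E\int_0^\tau SQ\,dt=o(1),\qquad\mu\,\mathbb E[S_\sigma^2;\sigma\le T]=o(1).$$

Now $u\le C\mu S$. By Lemma 7 and (17), the drift of $(1-\mu t)W$ is at least
$$(1-\mu t)\gamma S-C(1+\mu S)Q-o(\mu)S .$$
So $\mathbb E[(1-\mu\tau)W_\tau]\ge\gamma T/2-o(1)$. This is bounded away from zero, because (2) and (16) give $\gamma\asymp1/(N\sqrt\mu)=\mu$.

On the other hand, $W\le C\mu S^2$, and $1-\mu\tau=0$ on $\{\sigma>T\}$. So the same expectation is $o(1)$. This contradiction proves (21).

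*Step 2: iteration.* Return to the process started from all sites infected. Let $t_n=N+nT$ and $v_n=v(t_n)$ for $n\ge0$, and put $v_n=1$ for $n<0$. Let $S^{(n)}$ be the number of sites reached at time $t_{n+1}$ by infection paths from $(0,t_n)$. By additivity and translation invariance,
$$v_{n+1}\le\mathbb E\big[i_{t_n}(0)S^{(n)}\big].$$
We have $S^{(n)}\le\mathcal N$, where $\mathcal N$ counts the sites reached by arbitrary chains of arrows. By the speed bound, each moment of $\mathcal N$ is polynomial.

Take the events $E_j$ of Lemma 5 with $t=t_n$. If none occurs, the hosts stay good. By Lemma 6(b) and the speed bound, the conditional probability that the hosts stay good but $\sigma\le T$ is $O(N^{-m})$ for every $m$. So by (21), the case where no $E_j$ occurs contributes at most $(1-c)v_n$.

Let $j\le n$. The event $E_j$ depends only on marks after time $t_{n-j}$. If $i_{t_n}(0)=1$, then some site joined to $(0,t_n)$ by arrows is infected at time $t_{n-j}$. Let $\mathcal N_j$ count the sites so joined. By independence, the speed bound and Cauchy–Schwarz,
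$$\mathbb E[i_{t_n}(0)S^{(n)};E_j]\le v_{n-j}\,\mathbb E[\mathcal N_j\mathcal N;E_j]\le v_{n-j}(Nj)^Cp_L^{j/2}.$$
The final bound also holds for $j>n$, since then $v_{n-j}=1$. Hence
$$v_{n+1}\le(1-c)v_n+\sum_{j\ge1}p_L^{j/3}v_{n-j}.$$
For large $L$, induction gives $v_n\le(1-c/2)^n$. Intermediate times are covered by
$$v(t+s)\ge e^{-(1+\delta)s}v(t).\tag{22}$$
∎

## 8. Persistence

**Proposition 9.** *Assume (1) and $(*)$. Suppose that $r-\beta\gamma\ge c_0\mu$ for a constant $c_0>0$. Then the infection persists for all large $L$.*

*Proof.* Let $T=A/\mu$, $R=\lceil L\sqrt T\rceil$ and $M=\lceil M_0/\mu\rceil$. The constants $A$ and $M_0$ are chosen below, in that order. Put
$$B_z=2zRe_1+[-R,R]^d,\qquad\Lambda_z=2zRe_1+[-4R,4R]^d .$$
A *seed* in $B_z$ is a set $\Xi\subset B_z$ of $M$ infected sites with $\|K\mathbf 1_\Xi\|_\infty\le\mu\ell^4$.

*Step 1: one block.* Run the process confined to $\Lambda_0$ from a seed in $B_0$. Say that it *fails* if the hosts are good throughout $[0,T]$, but $B_1$ or $B_{-1}$ contains no seed at time $T$. We show that
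$$\mathbb P(\text{failure})\le C/M_0+o(1),\tag{23}$$
with $C$ independent of $M_0$. By symmetry it suffices to consider $B_1$.

Let $h(s)=\cos^4(\pi s/2)\mathbf 1\{|s|\le1\}$ and $f(x)=\prod_jh(x_j)$. Then $f\in C^3$. For $\alpha>0$ and $|w|\le3$, completing a square gives
$$\alpha h''-wh'\ge-(\alpha\pi^2+3/\alpha)h .$$

One of the $2^d$ subcubes of $B_0$ of side $R$ contains at least $2^{-d}M$ sites of the seed. Let $x_t$ move linearly from its centre, at time $0$, to $2Re_1$, at time $T$. Put $f_t(x)=f((x-x_t)/R)$. Then $\langle i_0,f_0\rangle\ge8^{-d}M$. Taylor's formula and the last inequality, with $\alpha=a/6$, give
$$(\partial_t+a(D-1))f_t\ge-\big(C_1f_t+o(1)\big)/T,$$
where $C_1$ depends only on $d$ and $\delta$.

Fix $A$ so that $8^{-d}e^{c_0A-C_1}\ge3$, and set
$$\varphi_t=e^{(c_0A-C_1)(1-t/T)}f_t .$$
The weights $\varphi_t$ are slow, $|\partial_t\varphi_t|\le C\mu$, and
$$(\partial_t+a(D-1)+c_0\mu)\varphi_t\ge-o(\mu),\qquad\langle i_0,\varphi_0\rangle\ge3M,\qquad\varphi_T\le\mathbf 1_{B_1}.$$

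Let $\tau$ be the minimum of $T$, the first irregular time, and the first time that $S>M_0M$. By Lemma 6, outside an event of probability $C/M_0+o(1)$, we have $\tau=T$ whenever the hosts stay good. Consider
$$F_t=\langle Z_t,\varphi_t\rangle-\beta W_t^{\varphi_t}.$$

The support of $\varphi_t$ is at distance at least $R$ from $\Lambda_0^c$, and $K$ has exponential tails on the scale $L$. So the confinement term in (12) changes the drift of $\langle Z,\varphi_t\rangle$ by $o(\mu)S$. It can only increase the drift of $-\beta W^{\varphi_t}$. By (10) and (20), the drift of $F$ before $\tau$ is therefore at least
$$\big\langle Y,(\partial_t+a(D-1)+r-\beta\gamma)\varphi_t\big\rangle-o(1)(Q+\mu S)\ \ge\ -o(1)(Q+\mu S).$$
By Lemma 6(a), this error has expected integral $o(M)$. Also $F_0\ge(3-o(1))M$.

Before $\tau$ we have $u\le1$, so $|\Delta F|\le C(\|\Delta Z\|_1+|\Delta i(y)|)$. By (14) and Lemma 6(a), the martingale part of $F$ has variance at most $CMT\le CM^2/M_0$. Hence $F_\tau\ge2M$ with probability at least $1-C/M_0-o(1)$. If moreover $\tau=T$, then $B_1$ contains at least $M$ infected sites at time $T$.

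Finally, $\|P_TY_0\|_\infty\le CM/(NT^{d/2})\le CM_0\mu$. By Lemma 6(b), w.o.p. any $M$ of these sites form a seed. This proves (23).

*Step 2: the initial row.* Let $t_n=N+nT$. Declare all hosts infected at time $t_0=N$, and let $v'(t)$ be the resulting infected density. Then
$$v(t)\ge e^{-\delta N}v'(t).$$
Indeed, choose a host at time $N$ with an infection path to $(0,t)$, without looking at the recovery marks before time $N$. Its ancestral line avoids those marks with probability $e^{-\delta N}$. So it suffices to treat the modified process.

If the hosts are good for $\Lambda_z$ at time $t_0$, then $B_z$ contains a seed. To see this, note that $B_z$ contains at least $cT^{d/2}$ disjoint balls of radius $L$, each holding at least $\rho N/2$ hosts. Choose $\lceil N\mu\ell\rceil$ hosts from each ball. By (1), the resulting set $\Xi$ has at least $M$ sites, and $\|K\mathbf 1_\Xi\|_\infty\le C\mu\ell$.

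*Step 3: percolation.* For $e=(z,n)\in\mathbb L$, define local hosts on $2zRe_1+[-5R,5R]^d$ during $[t_n,t_{n+1}]$. They start from $\eta_{t_n}$ and use the same marks, and all sites outside this box are kept occupied.

If $B_z$ contains a seed at time $t_n$, take the first one in a fixed order. Run the infection from it on the local hosts, confined to $\Lambda_z$. Let $\mathsf F_e$ be the event that a seed exists and this process fails.

Fix a small $p>0$. By (23), for large $M_0$ and then large $L$, the event $\mathsf F_e$ has conditional probability at most $p$ given the past at time $t_n$. Events in the same row with $|z-z'|>8$ are conditionally independent.

Let $E_{e,j}$ be the events of Lemma 5 for $\Lambda_z$ and $t_n$, and suppose none of them occurs. Then the local and true hosts agree on $\Lambda_z^+\times[t_n,t_{n+1}]$. Indeed, a point of infinite radius is occupied in both processes, and the backward cluster of any other point does not reach the boundary. So if $\mathsf F_e$ does not occur either, a seed in $B_z$ at time $t_n$ produces true seeds in $B_{z\pm1}$ at time $t_{n+1}$.

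Now replace $E_{e,1}$ by $E_{e,1}\cup\mathsf F_e$. Consider a family with disjoint squares and total size $s=\sum j_m$. Expanding the unions gives at most $2^s$ intersections. In each of them, either the host events or the failures have total size at least $s/2$. The host events are independent by Lemma 5(b), and the failures are bounded by conditioning row by row. So the family occurs with probability at most $(2\sqrt p)^s$.

Choose $p$ with $2\sqrt p\le p_0$. Apply Lemma 1 backward in time from $(z,n)$, declaring all sites below level $0$ open. With probability at least $1/2$, an open path joins level $0$ to $(z,n)$. On that event, $B_z$ contains a seed at time $t_n$. By translation invariance, $v'(t_n)\ge1/(2|B_0|)$ for every $n$. Together with (22), this proves persistence. ∎

## 9. Proof of the Theorem and the Corollary

Recall that
$$r-\beta\gamma=\rho(\beta-\beta_0)-(\beta\gamma-\bar k),\qquad\bar k=O(1/N).$$

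**Dimension one.** Here $\psi\asymp L^{-2/3}$. Suppose $\liminf(\beta_c-\beta_0)/\psi\le0$. Along a subsequence we can then choose $\beta>\beta_c$ with $b=o(\psi)$. This contradicts Proposition 8.

Suppose instead that $(\beta_c-\beta_0)/\psi\to\infty$ along a subsequence. Choose $\mu\le\psi\ell$ with $\mu/\psi\to\infty$ and $\beta=\beta_0+\mu<\beta_c$. Then $\gamma\le C/(N\sqrt\mu)=o(\mu)$, so $r-\beta\gamma\sim\rho\mu$. This contradicts Proposition 9.

**Dimensions $d\ge2$.** Take $\mu=\psi$ and $\beta=\beta_0+s\psi$, with $s\in\mathbb R$ fixed. For $d=2$, (2) and (16) give
$$\beta\gamma-\bar k\sim\beta_0\,\frac{3\log(1/\mu)}{2\pi L^2}\sim\beta_0\,\frac{3\log L}{\pi L^2}.$$

For $d\ge3$, let $U$ be the uniform density on $[-1,1]^d$. For each fixed $n\ge2$, Riemann sums give
$$L^dD^n(0)\to U^{*n}(0)=(2\pi)^{-d}\int\hat U^n\,dq .$$
Also $a\to1+\delta$ and $-\kappa\rho\to\lambda-1-\delta$. Expand the formula of Lemma 4(c) in powers of $D$, and use (16). Dominated convergence, justified by (2), gives
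$$L^d(\beta\gamma-\bar k)\to\beta_0\,C_d(\lambda,\delta).$$

In both cases $(\beta\gamma-\bar k)/\psi$ has a limit $\rho s_*$ that does not depend on $s$. Proposition 8 applies for $s<s_*$, and Proposition 9 applies for $s>s_*$. Hence $(\beta_c-\beta_0)/\psi\to s_*$. Since $\beta_0/\rho=\delta/\rho^2$, this proves the Theorem. ∎

**The Corollary.** The statements about exponential decay follow from Proposition 8 and monotonicity in $\beta$, since $C_d>0$ when $\delta\le\lambda-1$.

For the last statement, put $\Sigma_m=\sum_{n\ge m}U^{*n}(0)\in(0,\infty)$. By dominated convergence,
$$\lim_{\delta\to\infty}C_d(\lambda,\delta)=\int\frac{\hat U^2}{1-\hat U}\Big(1-\frac1{\lambda-\hat U}\Big)\frac{dq}{(2\pi)^d}=\rho\,\Sigma_2-\sum_{j\ge1}\lambda^{-j-1}\Sigma_{j+2}.$$
This is negative when $\lambda(\lambda-1)<\Sigma_3/\Sigma_2$. For such $\lambda$ and large $\delta$, the Theorem gives $\beta_c(L)<\beta_0$ for all large $L$. ∎
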